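\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[A short proof of the BG inequality]
{A short proof of the Bogomolov-Gieseker inequality in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BG}{BG}
\DeclareMathOperator{\BD}{BD}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\begin{abstract}
We give a short proof of Koseki's Bogomolov-Gieseker inequality on
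surfaces in positive characteristic. A counterexample of least rank is
stable for every polarization on every blow-up, and one blow-up at
finitely many points of a curve then contradicts the Riemann-Roch
theorem. No restriction theorem is needed. We recover Koseki's
constants, except the one for quasi-elliptic surfaces of Kodaira
dimension one, which we show to be false and correct.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Bogomolov-Gieseker (BG) inequality \cite{bog78, gie79} says that a
slope semistable sheaf $E$ on a smooth complex projective surface has
non-negative discriminant
\[
\Delta(E):=\ch_1(E)^2-2\ch_0(E)\ch_2(E).
\]
Raynaud's surfaces \cite{ray78} violate it in positive characteristic.
Koseki \cite[Theorem 1.1]{kos20} found that it is restored by adding a
multiple of the square of the rank, and used this to construct
Bridgeland stability conditions. The purpose of this paper is to give a
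short proof of his theorem, in the following form:

\begin{thm} \label{thm:main}
Let $X$ be a smooth projective surface over an algebraically closed
field of characteristic $p>0$. There is a birational invariant
$C_X \geq 0$ such that
\[
\Delta(E)+C_X\ch_0(E)^2 \geq 0
\]
whenever $E$ is a torsion free sheaf on $X$ which is $\mu_H$-semistable
for some numerically non-trivial nef divisor $H$. In terms of a minimal
model $S$ of $X$, the following values work:
\begin{enumerate}
\item If $\kappa(S)=2$, then $C_X=2+5K_S^2-\chi(\mcO_S)$.
\item If $\kappa(S)=1$ and $S$ is quasi-elliptic, write
$K_S \equiv \delta F$, where $F$ is a fiber. Then
$C_X=\max\left\{0, \frac{\delta+1}{2}-\chi(\mcO_S)\right\}$.
\item In all other cases, $C_X=0$.
\end{enumerate}
\end{thm}

This is the statement of \cite{kos20}, except that the value given there
in case (2) is $2-\chi(\mcO_S)$. We do not prove that value, because it
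is false, even on surfaces where it is positive: see Example
\ref{ex:counter}. The finer form of (1) in \cite[Theorem 3.5]{kos20} is
recovered in Remark \ref{rmk:finer}.

\subsection{Idea of proof}
Take a counterexample $E$ whose rank $r$ is least possible, allowing
both the birational model and the polarization to vary. By the Hodge
index theorem, $E$ cannot be strictly semistable for any polarization.
So it meets no wall, and it is stable for every polarization on every
blow-up.

By the Riemann-Roch theorem, it suffices to bound $\hom(E, E(K_X))$ by a
multiple of $r^2$. Choose $N$ points on a curve $\Gamma$, where
$K_X\Gamma<N \leq \Gamma^2$, and blow them up. The strict transform of
$\Gamma$ is nef, and stability with respect to it shows that a map
$E \to E(K_X)$ vanishing at the $N$ points is zero. Hence
$\hom(E, E(K_X)) \leq Nr^2$. This proves the existence of $C_X$ on every
surface, and the choice $\Gamma \in |5K_S|$ gives (1). Each of the
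remaining values takes one more paragraph.

\subsection{Relation with the existing works}
The closest work is \cite{kos20}. From it we keep the induction on the
rank within a birational class, which goes back to \cite{lan04, blms17},
and the use of $\chi(E, E)$. The change of polarization in Lemmas
\ref{lem:wall} and \ref{lem:hodge} is also a known argument, see
\cite[Proposition 6.2]{lan16} and \cite[Section 4.C]{hl10}. We prove
both lemmas in full.

The new step is the evaluation at $N$ points. In \cite{kos20}, the space
$\Hom(E, E(K_X))$ is controlled by a restriction theorem. That theorem
is proved together with the BG inequality, by an intertwined induction
and Langer's estimate \cite{lan04} for the relative Harder-Narasimhan
filtration along a pencil. All of this is now unnecessary. Since we only
pull bundles back, we also avoid the comparison of discriminants under
blow-down \cite[Lemma 6.4]{lan16}.

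Case (3) is due to Langer \cite[Theorem 7.1]{lan16} and is quoted in
\cite{kos20}. We reprove it, using two familiar devices: Frobenius
pull-backs, as in \cite{gie79, lan04, lan16}, and twists by $\Pic^0$, as
in Mukai's work on abelian varieties \cite{muk78}.

Langer \cite{lan23} deduces from Koseki's theorem a version for normal
surfaces. By another method, Liu and Mao \cite{lm26} obtain a quadratic
inequality on projective schemes. Their constant depends on a fixed
ample divisor, so their result does not contain Theorem \ref{thm:main}.

\subsection{Plan of the paper}
Section \ref{sec:pre} collects standard facts on stability and on
surfaces. Section \ref{sec:surf} proves the existence of $C_X$ and case
(1). Section \ref{sec:low} treats cases (2) and (3), and ends with the
counterexample.

\begin{NaC}
The ground field $k$ is algebraically closed of characteristic $p>0$,
and surfaces are smooth, connected and projective unless stated
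otherwise.
\begin{itemize}
\item A {\it polarization} is a numerically non-trivial nef divisor. It
need not be ample or big.
\item $\equiv$ is numerical equivalence, and $\hom:=\dim\Hom$.
\end{itemize}
\end{NaC}

\section{Preliminaries} \label{sec:pre}
\subsection{Slope stability}
Let $H$ be a polarization on a surface $X$, and put
$\mu_H:=H\ch_1/\ch_0$. A torsion free sheaf $E$ of rank $r>0$ is
{\it $\mu_H$-stable} if $\mu_H(G)<\mu_H(E)$ for all $G \subset E$ with
$0<\ch_0(G)<r$, and {\it $\mu_H$-semistable} if the same holds with
$\leq$.

\begin{lem} \label{lem:hom}
Let $E$ be a $\mu_H$-stable vector bundle of rank $r$, and $L$ a divisor
with $LH \leq 0$. Then
\[
\hom(E, E(L)) \leq h^0(rL).
\]
In particular, $\hom(E, E)=1$, and $\hom(E, E(L))=0$ if $LH<0$.
\end{lem}
\begin{proof}
If a non-zero map $\phi \colon E \to E(L)$ had image $I$ of rank less
than $r$, we would have
$\mu_H(E)<\mu_H(I)<\mu_H(E(L)) \leq \mu_H(E)$. So the map
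$\det \colon \Hom(E, E(L)) \to H^0(rL)$ vanishes only at the origin. It
is given by $h^0(rL)$ polynomials, and the origin of $k^m$ cannot be cut
out by fewer than $m$ equations.
\end{proof}

For a vector bundle $E$ of rank $r$, we have
$\ch(E^* \otimes E)=(r^2, 0, -\Delta(E))$. So for every divisor
$P \equiv 0$, the Riemann-Roch theorem and Serre duality give
\begin{equation} \label{eq:rr}
\chi(\mcO_X)r^2-\Delta(E) \leq \hom(E, E(P))+\hom(E, E(K_X-P)).
\end{equation}
We take $P=0$ unless stated otherwise.

\subsection{Results from the classification of surfaces}
The following facts are used only for the explicit values of $C_X$. See
\cite{bm77, bad01} for (a)--(c), and \cite{eke88} for (d).

\begin{thm} \label{thm:class}
Let $S$ be a minimal surface.
\begin{itemize}
\item[(a)] If $\kappa(S)=-\infty$, then $S$ is birational to
$B \times \bP^1$ for a curve $B$.
\item[(b)] If $\kappa(S)=0$, then $K_S \equiv 0$. Moreover, either
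$\chi(\mcO_S) \geq 1$, or $\chi(\mcO_S)=0$ and $\dim\Pic^0(S)>0$.
\item[(c)] If $\kappa(S)=1$, then $S$ has an elliptic or quasi-elliptic
fibration. Its general fiber $F$ is integral, and $K_S \equiv \delta F$
for a rational number $\delta>0$.
\item[(d)] If $\kappa(S)=2$, then $K_S^2>0$, and $5K_S$ is the pull-back
of a very ample divisor on the canonical model of $S$.
\end{itemize}
\end{thm}

\section{BG inequality on surfaces} \label{sec:surf}
\subsection{Statement of the theorem}
\begin{defin}
Let $S$ be a surface and $c$ a real number.
\begin{enumerate}
\item We say that $S$ {\it satisfies $\BG(c)$} if
$\Delta(E)+c\ch_0(E)^2 \geq 0$ for every surface $X$ birational to $S$,
every polarization $H$ on $X$, and every $\mu_H$-semistable torsion free
sheaf $E$ on $X$.
\item As in \cite{kos20}, $\BD(S)$ denotes the set of pull-backs of very
ample divisors under birational morphisms $S \to \overline{S}$, with
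$\overline{S}$ normal and projective.
\end{enumerate}
\end{defin}

Note that $\BG(c)$ forces $c \geq 0$, since $\Delta(\mcO_S)=0$.

\begin{thm} \label{thm:points}
Let $S$ be a surface, $A \in \BD(S)$, and $N \geq 0$ an integer with
$K_SA<N \leq A^2$. Then $S$ satisfies $\BG(N+1-\chi(\mcO_S))$.
\end{thm}

\subsection{Counterexamples of least rank}
\begin{lem} \label{lem:wall}
Let $H, M$ be polarizations, and $E$ a vector bundle which is
$\mu_H$-semistable but not $\mu_M$-stable. Then there is a polarization
$W$ such that $E$ is $\mu_W$-semistable but not $\mu_W$-stable.
\end{lem}
\begin{proof}
We may assume that $E$ is $\mu_H$-stable, as otherwise $W=H$ works. Let
$r$ be the rank of $E$. For $G \subset E$ of rank $0<s<r$, put
\[
\xi_G:=r\ch_1(G)-s\ch_1(E), \qquad a_G:=-\xi_GH, \qquad b_G:=\xi_GM.
\]
The integers $a_G$ are positive, and some $b_G$ is non-negative. The
integers $b_G$ are bounded above. Indeed, fix an embedding
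$E \subset \mcO(D)^{\oplus n}$. Then $G$ projects injectively to some
$\mcO(D)^{\oplus s}$, so $\ch_1(G)M \leq sDM$ as $M$ is nef.

It follows that $b_G/a_G$ takes only finitely many values above any
given positive number. Hence it attains a non-negative maximum, say at
$G_0$. Then $W:=b_{G_0}H+a_{G_0}M$ is a polarization, and
$\xi_GW=a_{G_0}b_G-b_{G_0}a_G \leq 0$ for all $G$, with equality for
$G=G_0$.
\end{proof}

\begin{lem} \label{lem:hodge}
Suppose that $E$ is $\mu_W$-semistable but not $\mu_W$-stable, and that
$\Delta(E)+c\ch_0(E)^2<0$. Then some $\mu_W$-semistable torsion free
sheaf of smaller rank satisfies the same inequality.
\end{lem}
\begin{proof}
Saturating a subsheaf of the same slope and smaller rank, we get an
exact sequence $0 \to E_1 \to E \to E_2 \to 0$ of $\mu_W$-semistable
torsion free sheaves of equal slope. Let $r_1, r, r_2>0$ be their ranks.
The class $\xi:=\ch_1(E_1)/r_1-\ch_1(E_2)/r_2$ is orthogonal to $W$, so
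$\xi^2 \leq 0$ by the Hodge index theorem. By additivity of $\ch$,
\[
\sum_{i=1}^2\left(\frac{\Delta(E_i)}{r_i}+cr_i\right)
=\frac{\Delta(E)}{r}+cr+\frac{r_1r_2}{r}\xi^2<0.
\]
So one of the two summands is negative.
\end{proof}

We call a vector bundle $E$ on $X$ {\it totally stable} if $\pi^*E$ is
$\mu_M$-stable for every birational morphism of surfaces
$\pi \colon Y \to X$ and every polarization $M$ on $Y$.

\begin{prop} \label{prop:least}
If $S$ does not satisfy $\BG(c)$, then there are a birational morphism
of surfaces $g \colon X \to S$ and a totally stable vector bundle $E$ on
$X$, of rank $r$, with $\Delta(E)+cr^2<0$.
\end{prop}
\begin{proof}
Choose a counterexample $(X, H, E)$ to $\BG(c)$ of least rank. Passing
to the double dual preserves semistability and does not increase
$\Delta$, so we may assume that $E$ is a vector bundle.

Let $\pi \colon Y \to X$ be a birational morphism. A subsheaf
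$G \subset \pi^*E$ gives a subsheaf $\pi_*G \subset E$ of the same rank
with $\ch_1(\pi_*G)=\pi_*\ch_1(G)$, hence with
$\mu_H(\pi_*G)=\mu_{\pi^*H}(G)$. So $\pi^*E$ is
$\mu_{\pi^*H}$-semistable. As $\Delta(\pi^*E)=\Delta(E)$, it is again a
counterexample of least rank. In particular, we may assume that $X$
dominates $S$. Finally, if $\pi^*E$ were not $\mu_M$-stable for some
$M$, Lemmas \ref{lem:wall} and \ref{lem:hodge} would give a
counterexample of smaller rank on $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:points}}
\begin{proof}
Suppose that $\BG(N+1-\chi(\mcO_S))$ fails, and take $X, E, r$ as in
Proposition \ref{prop:least}. Let $A$ be pulled back from a very ample
divisor on $\overline{S}$. The morphism $X \to \overline{S}$ is an
isomorphism outside finitely many points of $\overline{S}$. So by
Bertini's theorem, a general hyperplane section of $\overline{S}$ gives
a smooth connected curve $\Gamma \subset X$ with $\Gamma^2=A^2$ and
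$K_X\Gamma=K_SA$.

Let $\pi \colon Y \to X$ be the blow-up of distinct points
$x_1, \dots, x_N \in \Gamma$, and let $e$ be the sum of the exceptional
curves. Put
\[
M:=\pi^*\Gamma-e, \qquad L:=\pi^*K_X-e.
\]
The strict transform $M$ is an irreducible curve with
$M^2=A^2-N \geq 0$, so it is a polarization. Moreover, $LM=K_SA-N<0$.

Vanishing at $x_1, \dots, x_N$ imposes at most $Nr^2$ linear conditions
on a map $E \to E(K_X)$. The pull-back of a map satisfying them vanishes
along $e$, so it is a map $\pi^*E \to (\pi^*E)(L)$. As $\pi^*E$ is
$\mu_M$-stable, Lemma \ref{lem:hom} gives
$\hom(E, E(K_X)) \leq Nr^2+h^0(rL)$. By (\ref{eq:rr}), we get
\begin{equation} \label{eq:key}
\chi(\mcO_S)r^2-\Delta(E) \leq 1+Nr^2+h^0(rL).
\end{equation}
Since $LM<0$, we have $h^0(rL)=0$. So the right hand side is at most
$(N+1)r^2$, contrary to the choice of $E$.
\end{proof}

\begin{proof}[Proof of the existence of $C_X$ and of Theorem \ref{thm:main} (1)]
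On any surface, Theorem \ref{thm:points} applies to a large multiple $A$
of a very ample divisor and $N=A^2$. This gives a constant valid on the
whole birational class. If $S$ is minimal of general type, we can take
$A=5K_S$ and $N=5K_S^2+1 \leq 25K_S^2$ by Theorem \ref{thm:class} (d).
This gives the constant $2+5K_S^2-\chi(\mcO_S)$.
\end{proof}

\begin{rmk} \label{rmk:finer}
Let $S$ be minimal of general type, and let $A \in \BD(S)$ satisfy
$A^2 \geq d:=K_SA$. Then $S$ satisfies $\BG(d+2-\chi(\mcO_S))$, as
stated in \cite[Theorem 3.5]{kos20}. If $A^2>d$, this is Theorem
\ref{thm:points} with $N=d+1$.

If $A^2=d$, we run the same proof with $N=d$. Now $LM=0$, so
(\ref{eq:key}) still holds, and it suffices to arrange that
$h^0(rL) \leq 1$. The curve $\Gamma$ has genus $d+1>0$. So for general
$x_i$, none of the degree zero divisors
\[
(rL-jM)|_M=(rK_X-j\Gamma)|_\Gamma-(r-j)\textstyle\sum_i x_i,
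\qquad 0 \leq j<r,
\]
is principal. Hence $h^0(rL)=h^0(rL-rM)=h^0(r(K_X-\Gamma))$. This is at
most one, because a member of $|r(K_X-\Gamma)|$ is orthogonal to
$\Gamma$, so it is contracted in $\overline{S}$ and cannot move.
\end{rmk}

\section{BG inequality in Kodaira dimension at most one} \label{sec:low}
\subsection{Proof of Theorem \ref{thm:main} (2) and (3)}
Let $X \to B$ be a fibration over a curve, with fiber class $F$ and
generic fiber $X_\eta$. Then $\mu_F(E)$ is the slope of
$E_\eta:=E|_{X_\eta}$, and every subsheaf of $E_\eta$ extends to a
subsheaf of $E$. So $E$ is $\mu_F$-semistable if and only if $E_\eta$ is
semistable.

\begin{proof}
Let $c \geq 0$ be the asserted constant, and suppose that $\BG(c)$
fails. Let $S$ be minimal, with $S=B \times \bP^1$ if
$\kappa(S)=-\infty$. Take $g \colon X \to S$, $E$ and $r$ as in
Proposition \ref{prop:least}, and put $\chi:=\chi(\mcO_S)$. Line bundles
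have $\Delta=0$, so $r \geq 2$. In each case we reach a contradiction by
showing that $\Delta(E)+cr^2 \geq 0$.

\smallskip\noindent
{\sc Case 1}: $S$ is ruled or elliptic. Then $X_\eta$ is a smooth curve
of genus at most one. Frobenius pull-back preserves semistability on
such a curve \cite[Theorem 2.1]{mr83}; here we may pass to the algebraic
closure of $k(B)$, as semistability is unaffected by field extension
\cite[Corollary 1.3.8]{hl10}. Thus for every $m$, the pull-back of $E$
by the $m$-th power of the absolute Frobenius is $\mu_F$-semistable. Its
discriminant is $p^{2m}\Delta(E)$. By Section \ref{sec:surf}, $S$
satisfies $\BG(c')$ for some $c'$. So $p^{2m}\Delta(E)+c'r^2 \geq 0$ for
all $m$, and $\Delta(E) \geq 0$.

\smallskip\noindent
{\sc Case 2}: $\kappa(S)=0$. The pull-back of an ample divisor on $S$ is
a polarization orthogonal to $K_X$. So for $P \in \Pic^0(S)$, the
inequality (\ref{eq:rr}) for $g^*P$ and Lemma \ref{lem:hom} give
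\[
\chi r^2-\Delta(E) \leq h^0(S, rP)+h^0(S, rK_S-rP) \leq 2.
\]
If $\chi \geq 1$, then $\Delta(E) \geq r^2-2>0$. If $\chi=0$, then
$\Pic^0(S)$ is infinite and has finite $r$-torsion. So we can choose $P$
such that both $h^0$'s vanish, and $\Delta(E) \geq 0$.

\smallskip\noindent
{\sc Case 3}: $\kappa(S)=1$ and $S$ is quasi-elliptic. Each divisor
$rK_S-jF$ has degree zero on the integral curve $F$, so subtracting $F$
lowers $h^0$ by at most one. For $j>r\delta$ it has no sections. Hence
$h^0(rK_X)=h^0(rK_S) \leq r\delta+1$. As $K_X \cdot g^*F=0$, the
inequality (\ref{eq:rr}) and Lemma \ref{lem:hom} give
\[
\chi r^2-\Delta(E) \leq 2+r\delta \leq \frac{\delta+1}{2}r^2. \qedhere
\]
\end{proof}

\subsection{A counterexample on quasi-elliptic surfaces}
The value $2-\chi(\mcO_S)$ is derived in \cite{kos20} from the bound
$\hom(E, E)+\hom(E, E(K_S)) \leq 2$. That bound already fails for
$E=\mcO_S$ when $h^0(K_S) \geq 2$. We now show that the value itself is
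wrong. The surface $S$ and the bundle $V$ below come from Raynaud's
counterexample to Kodaira vanishing \cite{ray78}.

\begin{ex} \label{ex:counter}
Let $p=3$ and $n \geq 3$.

\smallskip\noindent
{\it The surface.} Let $B$ be the smooth projective curve with affine
equation $t^2=z^{6n+3}-z$. It has genus $3n+1$ and one point $\infty$ at
infinity. Since $2t\,dt=-dz$, the form $dt$ has no zero on the affine
part, so its divisor is $6n\infty$. If $\tau$ is a local parameter at
$\infty$, then $d(\tau^{-6n}t)=\tau^{-6n}dt$ is regular and non-zero
there. Expanding in $\tau$, we find $\tau^{-6n}t=h^3+t'$, where
$h \in k[\tau^{-1}]$ and $t'$ is a local parameter.

Glue the family of projective plane cubics $y^2=x^3+t$ over
$B \setminus \{\infty\}$ to the family $y'^2=x'^3+t'$ near $\infty$ by
\[
x=\tau^{2n}(x'-h), \qquad y=\tau^{3n}y'.
\]
We get a fibration $f \colon S \to B$ all of whose fibers are cuspidal
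cubics. The surface $S$ is smooth because $dt$ and $dt'$ do not vanish
on the respective charts. The points at infinity of the cubics form a
section $\sigma$. Its conormal bundle is generated on the two charts by
$x/y$ and $x'/y'$, and the first generator is $\tau^{-n}$ times the
second. So the normal bundle $\mcN$, viewed on $B$, has degree
$\sigma^2=n$.

Pushing forward the sequences given by
$\mcO_S(-\sigma) \subset \mcO_S \subset \mcO_S(\sigma)$, we get
\[
f_*\mcO_S(-\sigma)=0, \qquad
R^1f_*\mcO_S(-\sigma) \cong R^1f_*\mcO_S \cong \mcN.
\]
Hence $\chi(\mcO_S)=\chi(\mcO_B)-\chi(\mcN)=-n$. The divisor $K_S$ is
trivial on every fiber, so it is pulled back from $B$, and
$K_S\sigma=5n$ by adjunction. Thus $S$ is a minimal quasi-elliptic
surface with $\kappa(S)=1$ and $\delta=5n$.

\smallskip\noindent
{\it The bundle.} Put $L:=\mcO_S(\sigma) \otimes f^*\mcN$, so that
$L^2=3n$ and $LF=1$. We have
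$H^1(S, L^{-1})=H^0(B, R^1f_*L^{-1})=H^0(B, \mcO_B)$. A non-zero class
defines an extension
\[
0 \to \mcO_S \to V \to L \to 0
\]
which does not split on the generic fiber. Then $V_\eta$ is stable,
since a line subbundle of positive degree would map isomorphically onto
$L_\eta$.

Let $E$ be the rank three bundle of trace free endomorphisms of $V$. A
line subbundle $T \subset E_\eta$ gives a non-zero map
$V_\eta \otimes T \to V_\eta$, so $\deg T \leq 0$. As $p \neq 2$, the
trace form makes $E$ self-dual, so rank two subbundles of $E_\eta$ also
have degree at most zero. Hence $E$ is $\mu_F$-semistable. From
$\ch(E)=e^L+1+e^{-L}$ we get $\Delta(E)=-6L^2=-18n$, and therefore
\[
\Delta(E)+\left(2-\chi(\mcO_S)\right)\ch_0(E)^2=9(2-n)<0.
\]
So every valid constant on $S$ is at least $2n$. The constant of
Theorem \ref{thm:main} (2) is $(7n+1)/2$.
\end{ex}

\end{document}
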